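\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\usepackage[margin=2.7cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\textup{D}}
\newcommand{\dx}{\,\textup{d}x}
\newcommand{\Id}{\textup{Id}}
\newcommand{\loc}{\textup{loc}}
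\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of regularity for stationary points\\ of conformally invariant polyconvex energies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerra and Tione proved that, in the plane, stationary points of conformally invariant, frame indifferent polyconvex energies are smooth away from a discrete set and have slightly more than $3/2$ derivatives in $L^2$. We give a short proof of this theorem, using two elementary facts about the level sets of the Hopf differential and one difference quotient estimate. The argument gives more: every stationary point lies in $W^{2,2}_\loc\cap C^{1,\alpha}_\loc$, with uniform estimates and with no condition on the sign of the Jacobian.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a connected open set, let $F\in C^1(\R^{2\times 2})$, and consider the energy
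$$\mathbb E[u]\equiv\int_\Omega F(\D u)\dx,\qquad u\in W^{1,2}(\Omega,\R^2).$$
A map $u$ is a \textit{stationary point} of $\mathbb E$ if it satisfies, in the sense of distributions, both the outer and the inner variational equations:
\begin{align}
\ddiv F'(\D u)&=0,\label{eq:EL}\\
\ddiv T(\D u)&=0,\qquad T(A)\equiv F(A)\,\Id-A^TF'(A).\label{eq:inner}
\end{align}
Our aim is to give a short, self-contained proof of the regularity theorem for such maps obtained by Guerra and Tione in \cite{GT}.

\subsection{Background on polyconvex integrands}

For a smooth, strongly polyconvex integrand, the regularity of a solution depends on the sense in which it is critical. Minimizers are smooth outside a closed null set \cite{AF,Evans}, and singularities can occur even on planar domains \cite{GT2}. Lipschitz solutions of \eqref{eq:EL} alone may be nowhere $C^1$ \cite{Sz}; see \cite{MS} for the earlier quasiconvex examples. Stationary points lie between these two classes, and the positive results for them use special structure, such as that of the area integrand \cite{HMT,Tione}.

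\subsection{Regularity in the conformally invariant case}

The class studied in \cite{GT} consists of the integrands
\begin{equation}\label{eq:rep}
F(A)=f(|A|^2,\det A),\qquad f(tn,\pm td)=tf(n,d)\quad\text{for }t\geq 0,
\end{equation}
where $f$ is defined on the cone $\{n\geq 2|d|\}$ and, writing $f_1,f_2$ for its partial derivatives,
\begin{equation}\label{eq:ell}
f\text{ is convex and smooth away from }0,\qquad f_1\geq\nu>0 .
\end{equation}
Condition \eqref{eq:rep} says that $\mathbb E$ is unchanged by conformal maps of the domain and by isometries of the target. The further condition in \cite{GT}, that $f_2\geq0$ for $d\geq 0$, holds automatically because $f$ is convex and even in $d$. The integrand $F$ need not be convex, as the example $\sqrt{\e|A|^4+(\det A)^2}$ with small $\e>0$ shows.

We prove the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:rep}--\eqref{eq:ell}. There is $\alpha=\alpha(F)\in(0,1)$ such that every stationary point $u\in W^{1,2}(\Omega,\R^2)$ belongs to $W^{2,2}_\loc\cap C^{1,\alpha}_\loc$ and satisfies, for every open set $\Omega'\Subset\Omega$,
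\begin{equation}\label{eq:est}
\|\D^2u\|_{L^2(\Omega')}+\|\D u\|_{C^{0,\alpha}(\Omega')}\leq C(F,\Omega',\Omega)\,\|\D u\|_{L^2(\Omega)}.
\end{equation}
If $u$ is not constant, then $\Sigma\equiv\{\D u=0\}$ is discrete in $\Omega$ and $u\in C^\infty(\Omega\setminus\Sigma)$.
\end{theorem}

\begin{remark}[The theorem of Guerra and Tione]
The main result of \cite{GT}, Theorem 1.1 there, makes three assertions: $u$ is harmonic or smooth outside a discrete set; $u\in W^{s,2}_\loc$ for some $s>\frac32$; and for $s<\frac 32$ one has
$$\|u\|_{W^{s,2}(\Omega')}\leq C\|u\|_{W^{1,2}(\Omega)}.$$
Theorem \ref{thm:main} contains all three. In fact it gives the last estimate for all $s\leq2$: multiply $u$ by a cut-off function and use the embedding $W^{2,2}(\R^2)\subset W^{s,2}(\R^2)$.
\end{remark}

\begin{remark}[Method]
The overall strategy is that of \cite{GT}, and comes from \cite{Sverak,Tione}. The inner variations produce a holomorphic function $\phi$, the Hopf differential. An algebraic inequality then shows that $F'$ is strongly monotone up to an error measured by $\phi$.

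Most of the work in \cite{GT} goes into that inequality. Its proof uses a reduction to diagonal matrices, a quasiconformality estimate, a separate analysis of matrices of opposite orientation, two compactness arguments and the implicit function theorem. Here these steps are replaced by two direct computations, Lemmas \ref{lem:level} and \ref{lem:move}. We also observe that the error is controlled by increments of $\phi/\sqrt{|\phi|}$, which lies in $W^{1,2}_\loc$. The zeros of $\phi$ therefore need no special treatment, and a single Caccioppoli inequality gives all of \eqref{eq:est}.
\end{remark}

\subsection{Orientation-preserving solutions}

If $\det A>0$ then $F(A)=\Psi(\mathbb K_A)\det A$, where $\mathbb K_A\equiv|A|^2/(2\det A)$ and $\Psi(t)\equiv f(2t,1)$. Thus, on homeomorphisms of finite distortion, $\mathbb E$ is a mean distortion of the inverse map. Astala, Iwaniec, Martin and Onninen conjectured that extremals of such Teichm\"uller-type problems are continuously differentiable \cite{AIMO}.

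In \cite[Theorem 1.7]{GT}, stationary points with $\det\D u\geq0$ are shown to be $C^1$, by means of blowups, nonlinear Beltrami equations and degree theory. This conclusion is already part of Theorem \ref{thm:main}. The remaining assertion of \cite[Theorem 1.7]{GT} concerns homeomorphisms, and we recover it from the maximum principle:

\begin{theorem}\label{thm:OP}
Let $u$ be a non-constant stationary point as in Theorem \ref{thm:main}, with $\det\D u\geq0$. Then either $\det\D u$ vanishes identically or $\det\D u>0$ in $\Omega\setminus\Sigma$. If $u$ is injective, then it is a smooth diffeomorphism of $\Omega\setminus\Sigma$ onto its image.
\end{theorem}

The constant rank theorem \cite[Theorem 1.5]{GT}, which concerns solutions of \eqref{eq:EL} alone, is a separate result. It is neither used nor reproved here.

\subsection*{Outline and Notation}

Section \ref{sec:prelim} records the basic identities. In Section \ref{sec:reg} we state the algebraic inequality and deduce Theorem \ref{thm:main} from it. The inequality is proved in Section \ref{sec:alg}, and Theorem \ref{thm:OP} in Section \ref{sec:OP}. No result of \cite{GT} is assumed.

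We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean norms and scalar products, and $\cof A$ for the derivative of $\det$ at $A$. Unless stated otherwise, $C$ is a constant depending only on $F$. We identify $\R^2$ with $\C$ and write a matrix as $Az=a_+z+a_-\bar z$, and likewise $Bz=b_+z+b_-\bar z$. Then
$$|A|^2=2(|a_+|^2+|a_-|^2),\qquad\det A=|a_+|^2-|a_-|^2 .$$
For $A=\D u$ we have $a_+=u_z$ and $a_-=u_{\bar z}$.

\section{The integrand and its Hopf differential}\label{sec:prelim}

This section consists of standard computations, which can also be found in \cite[\S2 and Lemma 4.5]{GT}. For $A\neq0$ put
$$\tau(A)\equiv\frac{2\det A}{|A|^2}=\frac{|a_+|^2-|a_-|^2}{|a_+|^2+|a_-|^2}\in[-1,1],$$
and abbreviate $f_i(A)\equiv f_i(|A|^2,\det A)$. By homogeneity $f(n,d)=n\,g(2d/n)$, where $g$ is smooth, even and convex on $[-1,1]$. Hence, with $\tau=\tau(A)$,
\begin{equation}\label{eq:g}
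f_1(A)=g(\tau)-\tau g'(\tau),\qquad f_2(A)=2g'(\tau).
\end{equation}
Since $(g-\tau g')'=-\tau g''$, we see that
\begin{equation}\label{eq:mono}
f_1\text{ is a non-increasing function of }|\tau|,\qquad f_2\text{ is an odd, non-decreasing function of }\tau.
\end{equation}
In particular $\nu\leq f_1\leq\Lambda\equiv g(0)$. The derivative
\begin{equation}\label{eq:der}
F'(A)=2f_1(A)A+f_2(A)\cof A
\end{equation}
is $1$-homogeneous and smooth away from $0$. It is therefore globally Lipschitz, say with constant $L$. We set
$$M(A,B)\equiv\langle F'(A)-F'(B),A-B\rangle .$$

\begin{lemma}
For all $A,B\neq0$,
\begin{equation}\label{eq:poly}
M(A,B)\geq2\nu|A-B|^2+\big(f_2(A)+f_2(B)\big)\det(A-B).
\end{equation}
\end{lemma}

\begin{proof}
By convexity of $f$, and by expanding the quadratic forms $|\cdot|^2$ and $\det$ around $A$,
\begin{align*}
F(B)-F(A)&\geq f_1(A)(|B|^2-|A|^2)+f_2(A)(\det B-\det A)\\
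&=\langle F'(A),B-A\rangle+f_1(A)|A-B|^2+f_2(A)\det(A-B).
\end{align*}
Exchange $A$ and $B$, add the two inequalities, and use $f_1\geq\nu$.
\end{proof}

Taking $B=A+tX$ with $\det X=0$ and letting $t\to0$, we get the Legendre--Hadamard condition
\begin{equation}\label{eq:LH}
F''(A)[X,X]\geq2\nu|X|^2\qquad\text{whenever }A\neq0\text{ and }\det X=0.
\end{equation}

Next, define the continuous function $H\colon\R^{2\times2}\to\C$ by $H(0)\equiv0$ and
\begin{equation}\label{eq:H}
H(A)\equiv f_1(A)\,a_+\overline{a_-}=\tfrac14f_1(A)\big(|Ae_1|^2-|Ae_2|^2-2i\langle Ae_1,Ae_2\rangle\big).
\end{equation}

\begin{lemma}\label{lem:hopf}
If $u$ is a stationary point, then its Hopf differential $\phi\equiv H(\D u)$ is holomorphic. If $\phi$ vanishes identically, then $u$ is holomorphic or antiholomorphic.
\end{lemma}

\begin{proof}
Euler's identity $F(A)=f_1(A)|A|^2+f_2(A)\det A$ and \eqref{eq:der} give
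$$T(A)=f_1(A)\big(|A|^2\,\Id-2A^TA\big)=4\begin{pmatrix}-\Re H(A)&\Im H(A)\\ \Im H(A)&\Re H(A)\end{pmatrix}.$$
So \eqref{eq:inner} is the Cauchy--Riemann system for $\phi\in L^1(\Omega)$, and $\phi$ is holomorphic by Weyl's lemma.

If $A\neq 0$ and $H(A)=0$, then $\tau(A)=\pm1$ and $\cof A=\pm A$. By \eqref{eq:g} and \eqref{eq:der} we then have $F'(A)=2g(1)A$, where $g(1)\geq\nu$. Thus, if $\phi$ vanishes identically, \eqref{eq:EL} says that $u$ is harmonic. The functions $u_z$ and $\overline{u_{\bar z}}$ are then holomorphic with product zero, so one of them vanishes identically.
\end{proof}

\section{Theorem \ref{thm:main}: Regularity}\label{sec:reg}

Let $S(A)\equiv H(A)/\sqrt{|H(A)|}$, with $S(A)\equiv 0$ where $H(A)=0$. The following inequality is proved in Section \ref{sec:alg}.

\begin{theorem}\label{thm:key}
Assume \eqref{eq:rep}--\eqref{eq:ell}. For all $A,B\in\R^{2\times2}$,
\begin{equation}\label{eq:key}
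\nu|A-B|^2\leq M(A,B)+C|S(A)-S(B)|^2.
\end{equation}
\end{theorem}

This is a variant of \cite[Theorem 3.3]{GT}, whose error term is somewhat smaller. The error in \eqref{eq:key} is small enough for our purposes because of the next lemma, which rests on the classical identity $\Delta|\phi|=|\phi'|^2/|\phi|$.

\begin{lemma}\label{lem:root}
Let $\phi$ be holomorphic in $\Omega$ and let $\psi\equiv\phi/\sqrt{|\phi|}$, with $\psi=0$ at the zeros of $\phi$. Then $\psi\in W^{1,2}_\loc(\Omega,\C)$ and, for every ball $B_r\Subset\Omega$ of radius $r$,
$$\int_{B_r}|\D\psi|^2\dx\leq8\pi r\sup_{B_r}|\phi'|.$$
\end{lemma}

\begin{proof}
For $\e>0$ let $\rho\equiv(|\phi|^2+\e)^{1/2}$ and $\psi_\e\equiv\phi/\sqrt\rho$. Differentiating, we find
$$|\D\rho|\leq|\phi'|,\qquad\Delta\rho=\frac{|\phi|^2+2\e}{\rho^3}|\phi'|^2\geq\frac{|\phi'|^2}{\rho},\qquad|\D\psi_\e|\leq\frac{2|\phi'|}{\sqrt\rho}.$$
By the divergence theorem,
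$$\int_{B_r}|\D\psi_\e|^2\dx\leq4\int_{B_r}\Delta\rho\dx\leq8\pi r\sup_{B_r}|\phi'|.$$
Since $\psi_\e\to\psi$ in $L^2_\loc$ as $\e\to0$, the claim follows.
\end{proof}

We will use two classical facts; see \cite[Chapter 5]{GM}.
\begin{enumerate}
\item \textit{Morrey's Dirichlet growth theorem.} Let $\alpha\in(0,1)$ and let $v\in W^{1,2}(B_{1/2})$, where $B_{1/2}\subset\R^2$. If $\int_{B_r(x)}|\D v|^2\leq Kr^{2\alpha}$ for all $x\in B_{1/4}$ and $r\leq\frac14$, then $[v]_{C^{0,\alpha}(B_{1/8})}\leq C(\alpha)\sqrt K$.
\item \textit{Schauder's theorem.} Let $m\geq0$ be an integer and $\alpha\in(0,1)$. If the coefficients $\mathbb A$ are of class $C^{m,\alpha}_\loc$ and satisfy the Legendre--Hadamard condition uniformly, then every $W^{1,2}_\loc$ solution of the system $\ddiv(\mathbb A\,\D v)=0$ is of class $C^{m+1,\alpha}_\loc$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}}

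Let $\phi=H(\D u)$ and $\psi=S(\D u)$. By Lemmas \ref{lem:hopf} and \ref{lem:root}, $\psi\in W^{1,2}_\loc$.

\medskip
\textbf{Step 1:} \textit{second derivatives.} Fix $k\in\{1,2\}$ and write $\delta_hv\equiv(v(\cdot+he_k)-v)/h$. Inequality \eqref{eq:key}, with $A=\D u(x+he_k)$ and $B=\D u(x)$, reads
$$\nu|\delta_h\D u|^2\leq\langle\delta_hF'(\D u),\delta_h\D u\rangle+C|\delta_h\psi|^2 .$$
Let $\eta\in C_c^\infty(\Omega)$ and $c\in\R^2$. For small $h$ we test the equation $\ddiv\delta_hF'(\D u)=0$ with $\eta^2(\delta_hu-c)$. Since $|\delta_hF'(\D u)|\leq L|\delta_h\D u|$, we obtain
$$\nu\int\eta^2|\delta_h\D u|^2\dx\leq2L\int|\eta|\,|\delta_h\D u|\,|\D\eta|\,|\delta_hu-c|\dx+C\int\eta^2|\delta_h\psi|^2\dx .$$
We absorb $|\delta_h\D u|$ into the left-hand side by Young's inequality, let $h\to0$ and sum over $k$. It follows that $u\in W^{2,2}_\loc$ and that, for every constant matrix $P$,
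\begin{equation}\label{eq:cacc}
\int\eta^2|\D^2u|^2\dx\leq C\int|\D\eta|^2|\D u-P|^2\dx+C\int\eta^2|\D\psi|^2\dx .
\end{equation}

\medskip
\textbf{Step 2:} \textit{the estimate \eqref{eq:est}.} By scaling and covering, it suffices to take $\Omega=B_1$ and $\Omega'=B_{1/8}$. Put $E\equiv\int_{B_1}|\D u|^2\dx$. Since $\phi$ is holomorphic and $|\phi|\leq\Lambda|\D u|^2$, we have $\sup_{B_{3/4}}|\phi'|\leq CE$.

Let $x\in B_{1/4}$ and $r\leq\frac14$. Choose $\eta\in C^\infty_c(B_{2r}(x),[0,1])$ with $\eta=1$ on $B_r(x)$ and $|\D\eta|\leq2/r$. Then \eqref{eq:cacc} and Lemma \ref{lem:root} give
$$\Phi(r)\equiv\int_{B_r(x)}|\D^2u|^2\leq\frac C{r^2}\int_{B_{2r}(x)\setminus B_r(x)}|\D u-P|^2+CEr .$$
With $P=0$ we get $\Phi(\frac14)\leq CE$, which for $x=0$ is the bound on $\D^2u$.

For the H\"older bound we use Widman's hole-filling argument \cite{Widman}. Take $P$ to be the mean of $\D u$ over the annulus. Poincar\'e's inequality gives $\Phi(r)\leq C_0(\Phi(2r)-\Phi(r))+CEr$, and we may assume $C_0\geq2$. Hence
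$$\Phi(r)\leq\vartheta\,\Phi(2r)+CEr,\qquad\vartheta\equiv\frac{C_0}{C_0+1}\in\big[\tfrac23,1\big).$$
As $\vartheta>\frac12$, iteration yields $\Phi(2^{-j}/4)\leq CE\vartheta^j$ for all $j\geq0$. In other words, $\Phi(r)\leq CEr^{2\alpha}$ for $r\leq\frac14$, where $4^{-\alpha}=\vartheta$. Morrey's theorem now gives $[\D u]_{C^{0,\alpha}(B_{1/8})}\leq C\sqrt E$. Together with the $L^2$ bound on $\D u$, this proves \eqref{eq:est}.

\medskip
\textbf{Step 3:} \textit{smoothness.} Let $u$ be non-constant. Since $\D u$ is continuous, $\phi=H(\D u)$ holds everywhere, and so $\Sigma\subset\{\phi=0\}$. Thus $\Sigma$ is discrete if $\phi$ does not vanish identically. If it does, then $u$ is holomorphic or antiholomorphic by Lemma \ref{lem:hopf}, and again $\Sigma$ is discrete.

In the open set $\Omega\setminus\Sigma$ we may differentiate \eqref{eq:EL}, because $u\in W^{2,2}_\loc\cap C^1$ and $F$ is smooth away from $0$. This gives
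$$\ddiv\big(F''(\D u)\,\D\p_ku\big)=0,\qquad k=1,2,$$
and the coefficients satisfy \eqref{eq:LH}. If $u\in C^{m+1,\alpha}_\loc(\Omega\setminus\Sigma)$, then they are of class $C^{m,\alpha}_\loc$, and Schauder's theorem gives $u\in C^{m+2,\alpha}_\loc(\Omega\setminus\Sigma)$. Starting from $m=0$, we conclude that $u\in C^\infty(\Omega\setminus\Sigma)$.\qed

\section{The algebraic inequality}\label{sec:alg}

We now prove Theorem \ref{thm:key}. The last term of \eqref{eq:poly} turns out to be non-negative when $H(A)=H(B)$, and the general case reduces to this one by an explicit modification of $A$.

Both steps use the \textit{reflection} which replaces $A$ by $z\mapsto\overline{Az}$, that is, $(a_+,a_-)$ by $(\overline{a_-},\overline{a_+})$. This is a linear isometry of $\R^{2\times2}$. It preserves $f_1$ and $H$, and it changes the signs of $\det$, $\tau$ and $f_2$.

\subsection{Matrices on the same level set}

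For matrices with non-negative determinant, versions of the next lemma appear in \cite[\S9.1]{IO}, \cite[\S3.1]{MY} and \cite[Lemma 4.6]{GT}; see also \cite[\S4]{HMT2}. The comparison of moduli and angles below is in the spirit of \cite{MY}. By keeping the factor $f_2(A)+f_2(B)$ in the statement, we can treat all orientations at once.

\begin{lemma}\label{lem:level}
If $H(A)=H(B)\neq0$, then $\big(f_2(A)+f_2(B)\big)\det(A-B)\geq0$. Consequently,
$$M(A,B)\geq2\nu|A-B|^2 .$$
\end{lemma}

\begin{proof}
The claim is unchanged if we exchange $A$ and $B$, or if we reflect both. So we may assume that $\tau(A)\geq|\tau(B)|$. By \eqref{eq:mono} we then have $f_2(A)+f_2(B)\geq0$ and $f_1(A)\leq f_1(B)$. It remains to show that $\det(A-B)\geq0$.

Let $p,q,p',q'>0$ be the moduli of $a_+,a_-,b_+,b_-$, in this order. From $|H(A)|=|H(B)|$ and $f_1(A)\leq f_1(B)$ we get the first of the inequalities
\begin{equation}\label{eq:pq}
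pq\geq p'q',\qquad\frac pq\geq\max\Big\{\frac{p'}{q'},\frac{q'}{p'}\Big\},
\end{equation}
and the second is a restatement of $\tau(A)\geq|\tau(B)|$. Since $t+1/t$ is increasing for $t\geq1$,
$$(p\pm q)^2=pq\Big(\frac pq+\frac qp\pm2\Big)\geq p'q'\Big(\frac{p'}{q'}+\frac{q'}{p'}\pm2\Big)=(p'\pm q')^2 .$$
As $p\geq q$, this gives $p\pm q\geq p'\pm q'$, that is, $p-p'\geq|q-q'|$. Also $pp'\geq qq'$, by \eqref{eq:pq}.

Finally, $H(A)=H(B)$ implies that $a_+/b_+$ and $a_-/b_-$ have the same argument $\theta$. By the law of cosines,
\begin{align*}
\det(A-B)&=|a_+-b_+|^2-|a_--b_-|^2\\
&=(p-p')^2-(q-q')^2+2(1-\cos\theta)(pp'-qq')\geq0 .
\end{align*}
The bound on $M(A,B)$ follows from \eqref{eq:poly}.
\end{proof}

\subsection{Moving to another level set}

To change the value of $H$, we freeze the larger of $a_+,a_-$ and solve for the smaller one. The same device is used to write inner variational equations as Beltrami equations in \cite{GT,IKO,MY}.

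\begin{lemma}\label{lem:move}
If $0<|H(B)|\leq|H(A)|$, then there is a matrix $\tilde A$ with
$$H(\tilde A)=H(B),\qquad|A-\tilde A|\leq C|S(A)-S(B)| .$$
\end{lemma}

\begin{proof}
Reflecting $A$ if necessary, we may assume that $|a_-|\leq|a_+|$. For $\xi\in\C$ with $|\xi|\leq|a_-|$, let $A_\xi z\equiv a_+z+\xi\bar z$. Then $\tau(A_\xi)$ is a non-negative, decreasing function of $|\xi|$. So, by \eqref{eq:mono},
$$H(A_\xi)=\ell(|\xi|)\,a_+\bar\xi,\qquad\text{with $\ell$ continuous, non-decreasing and $\ell\geq\nu$.}$$
By the intermediate value theorem we can choose first the modulus and then the argument of $\xi$ so that $H(A_\xi)=H(B)$. Set $\tilde A\equiv A_\xi$.

Let $\ell_1\equiv\ell(|a_-|)\geq\ell_0\equiv\ell(|\xi|)$. Since $|\xi|\leq|a_-|$,
$$\langle\ell_1a_--\ell_0\xi,\,a_--\xi\rangle=\ell_0|a_--\xi|^2+(\ell_1-\ell_0)\langle a_-,a_--\xi\rangle\geq\nu|a_--\xi|^2 .$$
Therefore
$$|H(A)-H(B)|=|a_+|\,|\ell_1a_--\ell_0\xi|\geq\nu|a_+|\,|a_--\xi|=\tfrac\nu{\sqrt2}|a_+|\,|A-\tilde A| .$$
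On the other hand, $H=|S|S$ and $|S(B)|\leq|S(A)|\leq\sqrt\Lambda\,|a_+|$, so
$$|H(A)-H(B)|\leq\big(|S(A)|+|S(B)|\big)|S(A)-S(B)|\leq2\sqrt\Lambda\,|a_+|\,|S(A)-S(B)| .$$
Comparing the last two displays proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

Both sides of \eqref{eq:key} are continuous and symmetric in $A,B$, and the set $\{H\neq0\}$ is dense. We may thus assume that $0<|H(B)|\leq|H(A)|$. Take $\tilde A$ from Lemma \ref{lem:move}, and put $s\equiv|A-B|$ and $t\equiv|A-\tilde A|$. By Lemma \ref{lem:level} and the Lipschitz continuity of $F'$,
\begin{align*}
M(A,B)&=M(\tilde A,B)+\langle F'(A)-F'(\tilde A),A-B\rangle+\langle F'(\tilde A)-F'(B),A-\tilde A\rangle\\
&\geq2\nu(s-t)^2-Lts-L(s+t)t\\
&\geq\nu s^2-Ct^2 .
\end{align*}
Since $t\leq C|S(A)-S(B)|$, this is \eqref{eq:key}. The proof of Theorem \ref{thm:main} is now complete.\qed

\section{Theorem \ref{thm:OP}: The sign of the Jacobian}\label{sec:OP}

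We work in the classical natural coordinates of the quadratic differential $\phi\,\textup{d}z^2$. In these coordinates the smaller singular value of $\D u$ solves a scalar elliptic equation.

\begin{proof}[Proof of Theorem \ref{thm:OP}]
The set $\Omega\setminus\Sigma$ is connected, and $Z\equiv\{x\in\Omega\setminus\Sigma:\det\D u(x)=0\}$ is closed in it. We claim that $Z$ is also open.

Let $x_0\in Z$. Then $|u_z|=|u_{\bar z}|\neq0$ at $x_0$, so $\phi(x_0)\neq0$. For any conformal map $\varphi$, the map $u\circ\varphi$ solves \eqref{eq:EL}, by the invariance of $\mathbb E$, and its Hopf differential is $(\phi\circ\varphi)(\varphi')^2$. Taking for $\varphi$ a local inverse of a primitive of $\sqrt\phi$, we may assume that $\phi=1$ in a disc around $x_0$.

By \eqref{eq:H}, in this disc $\p_1u\perp\p_2u$ and $\p_1u\neq0$. Hence
$$\p_1u=ae^{i\theta},\qquad\p_2u=ibe^{i\theta},$$
with smooth real functions $a>0$, $b$ and $\theta$. As $\det\D u=ab$, we have $b\geq0$ and $b(x_0)=0$. By \eqref{eq:der}, the columns of $F'(\D u)$ are $Pe^{i\theta}$ and $iQe^{i\theta}$, where
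$$P\equiv2f_1a+f_2b>0,\qquad Q\equiv2f_1b+f_2a .$$
Moreover $f_2=2\tau\int_0^1g''(t\tau)\,\textup{d}t$, with $\tau=2ab/(a^2+b^2)$. So $Q=mb$ for a smooth function $m\geq2\nu$.

Multiply the identity $\p_2\p_1u=\p_1\p_2u$ and equation \eqref{eq:EL} by $e^{-i\theta}$ and take imaginary parts. This gives
$$a\,\p_2\theta=\p_1b,\qquad P\,\p_1\theta=-\p_2(mb).$$
Eliminating $\theta$, we find
$$\p_1\big(a^{-1}\p_1b\big)+\p_2\big(P^{-1}\p_2(mb)\big)=0 .$$
This is a linear elliptic equation for $b$ with smooth coefficients. By the strong maximum principle, a non-negative solution of such an equation which vanishes at an interior point vanishes identically, whatever the sign of the zeroth-order coefficient \cite[\S3.2]{GilTru}. Thus $b=0$ near $x_0$, and $Z$ is open.

Therefore either $Z=\Omega\setminus\Sigma$ or $Z=\emptyset$, which is the first assertion. We have also shown that $\p_2u=0$, in the coordinates above, near any point of $Z$. So if $u$ is injective then $Z=\emptyset$, and the inverse function theorem gives the second assertion.
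\end{proof}

\end{document}
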